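\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The central limit theorem and the law of the iterated logarithm
for multidimensional renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$, $n\in\NN^d$, be multiple sums of non-negative i.i.d.\ random
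variables, and let $N_t$ count the indices with $S_n<t$. In every
dimension, we prove that $N_t$ has variance of order $t\log^{d-1}t$ and
obeys the central limit theorem and the exact law of the iterated
logarithm. The same holds for the number of lattice points at which the
renewal set differs from its deterministic approximation, and this number
also obeys a strong law. No conjecture on the divisor problem is used. The
central limit theorem needs only a finite variance, and the almost sure
results need the moment condition known from the law of the iterated
logarithm for $S_n$.
\end{abstract}

\section{Introduction}

The classical renewal process satisfies a strong law of large numbers
(SLLN), a central limit theorem (CLT) and a law of the iterated logarithm
(LIL). For random walks with $d$-dimensional time, only the first of the
three seems to have been available. We prove the other two. Except in
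Section~\ref{sec:one}, $d\ge2$.

Components of vectors carry upper indices. The order $m\le n$, the minimum
$m\wedge n$ and the product $mn$ are componentwise, and
$|n|=n^1\cdots n^d$. Let $\xi_m$, $m\in\NN^d$, be independent copies of a
random variable $\xi\ge0$ with mean $\mu$ and variance
$\sigma^2\in(0,\infty)$, and let $S_n=\sum_{m\le n}\xi_m$. We study
\[
N_t=\card\{n:\ S_n<t\},\qquad
D_t=\card\big(\{n:\ S_n\ge t\}\,\triangle\,\{n:\ \mu|n|\ge t\}\big).
\]
The first is the \emph{renewal process}. The second counts the lattice
points in the symmetric difference between the \emph{renewal set} and its
deterministic approximation. Both depend on the divisor function
$\tau(\ell)=\card\{n\in\NN^d:\ |n|=\ell\}$.

The subject goes back to Ney and Wainger \cite{NW}. Their local renewal
theorem for $d=2$ was extended to $d=3$, and to weaker moment assumptions,
in \cite{MM,GK,GIK}. The process itself satisfies
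$N_t/(t\log^{d-1}t)\to1/(\mu(d-1)!)$ a.s., see \cite[Th.~11.7]{Kl} and the
rest of that chapter for further results. Ilienko and Molchanov \cite{IM}
proved an SLLN, an LIL and a distributional limit theorem for interpolated
renewal sets. They singled out almost sure theorems for $D_t$ as the natural
lattice form of their results, and noted that for $d\ge3$ their approach
would need conjectures on the generalised Dirichlet divisor problem.

The difficulty is that the fluctuations come from the shell
$|n|=t/\mu+O(\sqrt t)$. For large $d$, no asymptotic formula is known for
the number of lattice points in every such shell. Even the Riemann
hypothesis is only known to give the error $O(t^{1/2+\eps})$ in the divisor
problem. So some shells may be irregular, and an LIL has to control all the
roughly $\sqrt T$ disjoint shells with $t\in[T,2T]$ simultaneously.

We do not prove that the shells are regular. We prove that, up to a small
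error, they give rise to a \emph{bounded} number of random variables. To
this end, we sum the indicators of $\{S_n<t\}$ over the factorisations of an
integer, subtract a macroscopic average, and take the supremum over all
multiplicative shifts. The result is a random arithmetic function to which a
sieve bound of Nair and Tenenbaum \cite{NT} applies path by path, and that
bound does not depend on the shell. The supremum over shifts and its Fourier
analysis are modelled on Hooley's $\Delta$-function \cite{Ho,HT} and its
twisted versions \cite{BT}.

The results are stated in Sections~\ref{sec:clt} and~\ref{sec:lil} and
proved in Sections~\ref{sec:pclt} and~\ref{sec:plil}.
Section~\ref{sec:one} compares them with the case $d=1$. The Appendix
contains the proofs of two lemmas on lattice points.

We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if also $B\ll A$. Implied
constants may depend on $d$ and on the law of $\xi$. Further, $\|\cdot\|$ is
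the maximum norm of a vector, $\|W\|_p=(\E|W|^p)^{1/p}$ and
$W^\circ=W-\E W$. Iterated logarithms of arguments below $e^e$ are set to $1$.

\section{Convergence in distribution}\label{sec:clt}

In logarithmic coordinates the shell splits into about $\log^{d-1}t$ weakly
dependent pieces, each fluctuating by about $\sqrt t$. This explains the
orders in our first result.

\begin{theorem}[CLT]\label{th:clt}
Let $Z_t$ be either $N_t$ or $D_t$. As $t\to\infty$,
\[
\Var Z_t\asymp t\log^{d-1}t,\qquad \E D_t\asymp\sqrt t\,\log^{d-1}t,
\]
and $(Z_t-\E Z_t)/\sqrt{\Var Z_t}$ converges in distribution to the standard
normal law.
\end{theorem}

To describe the normalisation, put
\[
c_d=\frac1{(d-1)!}\binom{2d-2}{d-1},\qquad
b_d=\frac2\pi\sum_{j\ge1}\binom{2j}{j}\frac{(2j)^{1-d}}{4^j(2j-1)^2}.
\]
Let $\mathcal P_d$ be the polynomial of degree $d-1$ for which
$x\mathcal P_d(\log x)$ is the main term of $\sum_{\ell\le x}\tau(\ell)$.

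\begin{theorem}[Explicit normalisation]\label{th:expl}
There is a set $\sE\subset(0,\infty)$ of density one, depending only on $d$
and $\mu$, such that, as $t\to\infty$ in $\sE$,
\[
\Var N_t\sim\frac{c_d\sigma^2}{\mu^3}\,t\log^{d-1}t,\qquad
\Var D_t\sim b_d\Var N_t,\qquad
\E D_t\sim\sqrt{\frac2\pi}\,\frac{\sigma\sqrt t\,\log^{d-1}t}{\mu^{3/2}(d-1)!}.
\]
If $d\le3$, one can take $\sE=(0,\infty)$, and
$\E N_t=(t/\mu)\mathcal P_d(\log(t/\mu))+O(t^\alpha)$ for some $\alpha<1/2$.
\end{theorem}

\section{Laws of the iterated logarithm}\label{sec:lil}

In this section we impose Wichura's condition, as in the LIL of \cite{IM}:
\begin{equation}\label{W}
\E\left[\xi^2\,\frac{\log^{d-1}(e+\xi)}{\log\log\xi}\right]<\infty.
\end{equation}
The following theorem is the main result of the paper.

\begin{theorem}[LIL]\label{th:lil}
Assume \eqref{W} and let $Z_t$ be either $N_t$ or $D_t$. Then, almost surely,
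\[
\limsup_{t\to\infty}\frac{Z_t-\E Z_t}{\sqrt{2\Var Z_t\,\log\log t}}=1,\qquad
\liminf_{t\to\infty}\frac{Z_t-\E Z_t}{\sqrt{2\Var Z_t\,\log\log t}}=-1.
\]
The same holds if $t$ is restricted to a deterministic set that meets
$[T,2T]$ for all large $T$.
\end{theorem}

Combining it with Theorems~\ref{th:clt} and~\ref{th:expl} gives two
corollaries. The first answers the question from \cite{IM} in all dimensions.

\begin{corollary}[SLLN for the symmetric difference]\label{cor:slln}
Under \eqref{W},
\[
\frac{D_t}{\E D_t}=1+O\left(\sqrt{\frac{\log\log t}{\log^{d-1}t}}\right)
\quad\text{a.s.}
\]
In particular, $D_t/(\sqrt t\log^{d-1}t)$ is a.s.\ bounded away from $0$ and
$\infty$ for large $t$. It tends to $\sqrt{2/\pi}\,\sigma\mu^{-3/2}/(d-1)!$
along $\sE$, and without restriction on $t$ if $d\le3$.
\end{corollary}

\begin{corollary}
If \eqref{W} holds and $d\le3$, then
\[
\limsup_{t\to\infty}
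\frac{N_t-(t/\mu)\mathcal P_d(\log(t/\mu))}{\sqrt{2t\log^{d-1}t\,\log\log t}}
=\sqrt{c_d}\,\sigma\mu^{-3/2}\quad\text{a.s.}
\]
For $d\ge4$ the same is true along $\sE$, with the centring $\E N_t$.
\end{corollary}

\begin{remark}
Theorems~\ref{th:clt} and~\ref{th:lil} involve no exceptional set. For
$d\ge4$ we do not remove the exceptional set from Theorem~\ref{th:expl}; our
proof would need equidistribution of the lattice points in every shell of
width $\sqrt t$. We do not claim that \eqref{W} is necessary.
\end{remark}

\section{Proofs for results in Section~\ref{sec:clt}}\label{sec:pclt}

Dividing $\xi$ and $t$ by $\mu$, we assume $\mu=1$. Let $T$ be large and
$t\in[T,2T]$. All estimates are uniform in $t$. Put
\begin{gather*}
L=\log T,\qquad V=TL^{d-1},\qquad U_n=\frac{S_n-|n|}{\sqrt T},\qquad
y_t(\ell)=\frac{t-\ell}{\sqrt T},\\
v(n)=(\log n^1,\dots,\log n^{d-1}),\qquad
I_k=\{\ell\in\NN\cap[T/2,4T]:\ k\le y_t(\ell)<k+1\},\quad k\in\ZZ.
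\end{gather*}
Thus $S_n<t$ means $U_n<y_t(|n|)$. Call $n$ \emph{central} if
$T/2\le|n|\le4T$. Up to a deterministic term, both counts have the form
\begin{equation}\label{Z}
Z_t=\sum_nw(|n|)\big(\one\{S_n<t\}-\one\{|n|<t\}\big).
\end{equation}
For $N_t$ take $w\equiv1$. For $D_t$ take $w(\ell)=1$ if $\ell\ge t$ and
$w(\ell)=-1$ otherwise. For an integer $Y\ge0$, let $Z_{t,Y}$ be the part of
\eqref{Z} with $|n|\in I_k$, $-Y\le k<Y$.

We begin with the arithmetic input. Call $\Phi:\NN\to[0,\infty)$
\emph{admissible} if $\Phi(aa')\le\tau(a')\Phi(a)$ for all coprime $a,a'$.
The theorem of Nair and Tenenbaum \cite[Th.~1]{NT}, see also
\cite[Th.~1]{He}, applied to the polynomial $Q(x)=x$, states that for such
functions
\[
\sum_{x<\ell\le x+h}\Phi(\ell)\ll\frac h{\log x}\sum_{a\le x}\frac{\Phi(a)}a,
\qquad x^{1/3}<h\le x,\quad x\ge x_0.
\]
Both $x_0$ and the implied constant depend only on $d$, and not on $\Phi$.
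Hence, for all $k$ and $t$,
\begin{equation}\label{NT}
\sum_{\ell\in I_k}\Phi(\ell)\ll\frac{\sqrt T}L\sum_{a\le4T}\frac{\Phi(a)}a.
\end{equation}
The next lemma is proved in the Appendix. Put $\kappa=1/20$.

\begin{lemma}\label{lem:F}
There is an admissible function $F$, depending on $T$, with
$\sum_{a\le4T}F(a)/a\ll L^{(d+1)/2}$ and the following property. Let
$\psi\in C_c^\infty(\R^{d-1})$, $\eps>0$, and
$f_a(x)=\sum_{|n|=a}\psi(v(n)-x)$. Then, uniformly in $a\in\NN$ and
$x,h\in\R^{d-1}$,
\begin{gather}
\sum_{u\in\eps\ZZ^{d-1}}f_a(x+u)^2\ll_{\psi,\eps}F(a)^2,\qquad
|f_a(x)|\ll_\psi L^{-\kappa}F(a),\label{F1}\\
\sum_{u\in\eps\ZZ^{d-1}}\big(f_a(x+u+h)-f_a(x+u)\big)^2
\ll_{\psi,\eps}(\|h\|/L)^{2\kappa}F(a)^2.\label{F2}
\end{gather}
\end{lemma}

By majorisation, \eqref{F1} also holds when $\psi$ is the indicator of the
unit cube. Only $O(L^{d-1})$ unit cubes contain a point $v(n)$ with
$|n|\le4T$. So the Cauchy--Schwarz inequality and \eqref{NT} give
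\begin{equation}\label{tauF}
\tau(a)\ll L^{(d-1)/2}F(a)\quad(a\le4T),\qquad
\sum_{\ell\in I_k}F(\ell)\ll\sqrt V.
\end{equation}
For $u\in\ZZ^{d-1}$, let $M_k(u)$ count the $n$ with $|n|\in I_k$ and
$v(n)\in u+[0,1)^{d-1}$. Minkowski's inequality yields
\begin{equation}\label{M}
\sum_uM_k(u)^2\ll V,\qquad M_k(u)\ll L^{-\kappa}\sqrt V,\qquad
\sum_uM_k(u)\ll\sqrt TL^{d-1}.
\end{equation}
Summing first over $n^d$, with $n^1\cdots n^{d-1}\le T^{1/3}$, we also get
\begin{equation}\label{Mlow}
\sum_uM_1(u)\gg\sqrt TL^{d-1},\qquad\text{and so}\qquad\sum_uM_1(u)^2\gg V.
\end{equation}

Next we localise the sums. Put $\delta=L^{-6d}$, $K=\delta^{-4}$, and
\[
X_n=T^{-1/2}\sum_{m:\ n^i/K<m^i\le n^i\ \forall i}(\xi_m-1),\qquad
\Omega_T=\Big\{\max_{|n|\le4T}|U_n-X_n|\le\delta\Big\}.
\]
For central $n$, the sum $X_n$ has between $T/4$ and $4T$ terms. Write
\[
G^*(n,y)=\one\{U_n<y\}^\circ,\qquad G(n,y)=\one\{X_n<y\}^\circ.
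\]
Let $\tilde S_i$ be the ordinary random walk with steps distributed as $\xi$.

\begin{lemma}\label{lem:el}
\begin{enumerate}[(a)]
\item If $T/8\le i\le4T$, $y\in\R$, $r\ge0$ and $r'=r+T^{-1/2}$, then
\[
\P\big\{|(\tilde S_i-i)/\sqrt T-y|\le r\big\}\ll\int_{-r'}^{r'}\frac{ds}{1+(y-s)^2}.
\]
\item $\P(\Omega_T^c)\ll\delta$, and $\|G^*(n,y)-G(n,y)\|_2\ll\delta^{1/6}$
for central $n$.
\item Let $\delta\le\eps\le1$, let $n_0$ be central, and let $\mathcal Q$ be
a set of central points with $|\log n^i-\log n_0^i|\le\eps$ for all $i$.
Then, uniformly in $y$,
\[
\P\Big\{|X_{n_0}-y|\le\max_{n\in\mathcal Q}|X_n-X_{n_0}|+2\eps\Big\}\ll\eps^{1/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By covering, it suffices to take $r\le1$. Split the normalised sum into
two independent halves. On the event in question, one of them has modulus at
least $(|y|-1)/2$, which has probability $O((1+y^2)^{-1})$. Given that half,
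the other lies in a prescribed interval of length $2r$. This has probability
$O(r')$ by the Kolmogorov--Rogozin inequality \cite{Pe}.

(b) We use the maximal inequality
$\E\max_{m\le n}(S_m-|m|)^2\le4^d\sigma^2|n|$ from \cite{Wi69}. By
inclusion--exclusion, $U_n-X_n$ is a signed sum of fewer than $2^d$ values
$U_{n'}$ with $|n'|\le4T/K$. These $n'$ are covered by $O(L^{d-1})$ boxes at
the origin, each of volume $O(T/K)$. Hence
$\E\max|U_n-X_n|^2\ll L^{d-1}/K\le\delta^3$, which gives the first claim. The
second follows from the first and (a).

(c) Let $n_-$ be the componentwise minimum of $\mathcal Q\cup\{n_0\}$.
Changing one coordinate at a time writes $U_n-U_{n_-}$ as a sum of $d$
normalised partial sums over boxes of volume $O(\eps T)$. So
$\E\max_{\mathcal Q}|U_n-U_{n_0}|^2\ll\eps$. By this and (b), the maximum in
(c) exceeds $3\eps^{1/3}$ with probability $O(\eps^{1/3})$. Now apply (a).
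\end{proof}

\begin{lemma}\label{lem:cov}
There are numbers $\Gamma_j(k,k')\ge0$, $j=0,1,\dots$, and a function
$\eps_0(Y)\to0$ as $Y\to\infty$, independent of $T$ and $j$, with
\[
\sum_{k,k'}\Gamma_j(k,k')\ll e^{-j},\qquad
\sum_{|k|,|k'|\ge Y}\Gamma_j(k,k')\le\eps_0(Y),
\]
such that the following holds. If $n,n'$ are central, $\|v(n)-v(n')\|\ge j$,
$y\in[k,k+1)$ and $y'\in[k',k'+1)$, then
$|\Cov(G^*(n,y),G^*(n',y'))|\le\Gamma_j(k,k')$. The same bound holds for $G$.
In particular, both covariances are $O(e^{-\|v(n)-v(n')\|})$.
\end{lemma}

\begin{proof}
The two sums have at most $|n\wedge n'|\le4Te^{-j}$ terms in common. As
$|n\wedge n'|\ge1$, we may assume $e^j\le4T$. Put
$\tilde U_j=\max_{i\le4Te^{-j}}|\tilde S_i-i|/\sqrt T$. Doob's inequality
gives $\E\tilde U_j^2\ll e^{-j}$. Applied after truncating $\xi$, it also
shows that $\tilde U_0^2$ is uniformly integrable in $T$.

The covariance is at most $\min(\pi_k,\pi_{k'})$, where
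$\pi_k=\P\{\tilde U_0\ge|k|-1\}$. The sum of these minima over
$|k|,|k'|\ge Y$ is $\ll\E(1+\tilde U_0)^2\one\{\tilde U_0\ge Y-1\}$. This
gives the tail bound, and also the first bound for $j<4$.

For $j\ge4$, each sum has at least $T/8$ terms of its own. Given the
normalised common part $C$, the two indicators are independent. By
Lemma~\ref{lem:el}(a), the conditional mean of the first differs from its
value at $C=0$ by at most $\gamma_k(|C|)$, where $\gamma_k(r)$ is a constant
multiple of the integral in that lemma with $y=k$. Since $\gamma_k$ increases
and $|C|$ is stochastically dominated by $\tilde U_j$, the covariance is at
most
\[
\E\big[\gamma_k(\tilde U_j)\gamma_{k'}(\tilde U_j)\big]
+\E\gamma_k(\tilde U_j)\,\E\gamma_{k'}(\tilde U_j).
\]
As $\sum_k\gamma_k(r)\ll r+T^{-1/2}$, the sum of this over $k,k'$ is
$O(e^{-j})$. Let $\Gamma_j$ be the smaller of the two bounds.
\end{proof}

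\begin{lemma}\label{lem:tail}
$\Var(Z_t-Z_{t,Y})\le(\eps_1(Y)+o(1))V$ as $T\to\infty$, uniformly in $Y\ge0$,
where $\eps_1$ is bounded and $\eps_1(Y)\to0$ as $Y\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cov} and \eqref{M}, the central terms have variance at most
\begin{equation}\label{pairs}
\sum_{h\in\ZZ^{d-1}}\sum_{|k|,|k'|\ge Y}\Gamma_{(\|h\|-1)^+}(k,k')
\sum_uM_k(u)M_{k'}(u+h)\ll V\sum_h\min(\eps_0(Y),e^{-\|h\|}).
\end{equation}
If $|n|>4T$, then $\P\{S_n<t\}\le\P\{S_n<|n|/2\}\le e^{-c|n|}$ because
$\xi\ge0$. These terms have total $L^2$ norm $o(1)$.

Finally let $|n|,|n'|<T/2$ and $S_n,S_{n'}\ge t$. Then either the centred
common part of the two sums, or both centred remaining parts, are at least
$T/4$. By uniform integrability of $(\tilde S_i-i)^2/i$, this has probability
$o(|n\wedge n'|T^{-2})+O(T^{-2})$, uniformly. Moreover,
\[
\sum_{|n|,|n'|\le T}|n\wedge n'|=\sum_m\big(\card\{n\ge m:\ |n|\le T\}\big)^2
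\ll T^2\sum_{|m|\le T}\Big(1+\log\frac T{|m|}\Big)^{2d-2}\ll T^2V.
\]
So the terms with $|n|<T/2$ have second moment $o(V)+O(L^{2d-2})=o(V)$.
\end{proof}

Put $R=\lceil2\log K\rceil\asymp\log L$. Call a random variable $W$
\emph{$B$-local} if it is a finite sum $\sum_{u\in\ZZ^{d-1}}W_u$, where $W_u$
is a centred function of the $\xi_m$ with $\|v(m)-u\|\le R$, and
\[
|W_u|\le\beta_u\le L^{-\kappa}B,\qquad\sum_u\beta_u^2\le B^2
\]
for some constants $\beta_u$. The sum of a $B$-local and a $B'$-local
variable is $(B+B')$-local.

\begin{lemma}\label{lem:loc}
Let $W$ be $B$-local.
\begin{enumerate}[(a)]
\item $\|W\|_p\ll\sqrt p\,(\|W\|_2+B/\log L)$ for $p=\log L$.
\item If $0<B\ll\|W\|_2$, then, as $T\to\infty$, $W/\|W\|_2$ is asymptotically
standard normal, and for each fixed $x>0$, uniformly in such $W$,
\[
\P\big\{W>x\|W\|_2\sqrt{2\log L}\big\}=L^{-x^2+o(1)}.
\]
\end{enumerate}
\end{lemma}

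\begin{proof}
We use Bernstein's blocks. Partition $\ZZ^{d-1}$ into cubes of side
$R^{2d+1}$. Let $W''$ be the sum of the $W_u$ with $u$ within distance $2R$
of another cube. Averaging over translates of the partition, we can arrange
that $\sum\beta_u^2\ll B^2R^{-2d}$ over these $u$. Each residue class modulo
$2R+1$ contributes to $W''$ a sum of independent variables. Hoeffding's
inequality therefore gives
\[
\|W''\|_r\ll R^{d-1}\sqrt r\,BR^{-d}=\sqrt r\,B/R\qquad\text{for all }r\ge2.
\]
The remainder $W'=W-W''$ is a sum of independent centred variables, one for
each cube, which are $O(L^{-\kappa/2}B)$ in modulus. Also
$\|W'\|_2=\|W\|_2+O(B/R)$. Bernstein's inequality now gives (a).

In (b), the moment bound shows that $\P\{|W''|>\eps B\sqrt{\log L}\}$ decays
faster than any power of $L$, for each $\eps>0$. To $W'$ apply Lindeberg's
theorem and Kolmogorov's exponential bounds \cite[Ch.~7]{Pe}. The latter
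state that $\log\P\{W'>z\|W'\|_2\}\sim-z^2/2$ if $z\to\infty$ and the
summands are uniformly $o(\|W'\|_2/z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Take $T=t$. Lemma~\ref{lem:tail} with $Y=0$ gives $\Var Z_t\ll V$.

For the lower bound fix $Y\ge2$. Let $\sN,\sN'$ be jointly normal standard
variables with correlation $\rho$. By Mehler's formula,
\[
\Psi(y,y',\rho):=\Cov(\one\{\sigma\sN<y\},\one\{\sigma\sN'<y'\})
=\sum_{r\ge1}\rho^ra_r(y/\sigma)a_r(y'/\sigma),
\]
where $a_1$ is the standard normal density and $a_2(y)=ya_1(y)/\sqrt2$. Also
$|\Psi|\le\rho$ for $\rho\ge0$. Put
$\rho(n,n')=|n\wedge n'|/\sqrt{|n||n'|}$. We claim that
\begin{equation}\label{gauss}
\Var Z_{t,Y}=\sum_{n,n'}w(|n|)w(|n'|)\,
\Psi\big(y_t(|n|),y_t(|n'|),\rho(n,n')\big)+o(V),
\end{equation}
with the same range of summation as in $Z_{t,Y}$. Indeed, as in
\eqref{pairs}, pairs with $\|v(n)-v(n')\|>j$ contribute $O_Y(e^{-j/2}V)$ to
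either side. There are $O_{Y,j}(V)$ other pairs, and the bivariate CLT
applies to them uniformly.

The kernel $\rho(n,n')$ is a correlation, so all its powers are non-negative
definite. We may thus keep only one term of Mehler's series in
\eqref{gauss}: $r=1$ for $N_t$ and $r=2$ for $D_t$. In either case
$w(\ell)a_r(y_t(\ell)/\sigma)$ has constant sign. So we may further keep only
pairs with $|n|,|n'|\in I_1$ and with $v(n),v(n')$ in the same unit cube. For
these $\rho(n,n')\gg1$, and \eqref{Mlow} gives
$\Var Z_{t,Y}\ge(c+o(1))V$ with $c>0$ independent of $Y$. Taking $Y$ large in
Lemma~\ref{lem:tail} yields $\Var Z_t\gg V$.

Replace $G^*$ by $G$ in $Z_{t,Y}^\circ$. By \eqref{M} the result is
$O_Y(\sqrt V)$-local, and by Lemma~\ref{lem:el}(b) the $L^2$ error is
$O_Y(\delta^{1/6}\sqrt TL^{d-1})=o(\sqrt V)$. So $Z_{t,Y}$ is asymptotically
normal by Lemma~\ref{lem:loc}(b). Letting $Y\to\infty$ proves the CLT.

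By Chebyshev's inequality and \eqref{M}, the points with $|n|\in I_k$
contribute $O(\sqrt TL^{d-1}/(1+k^2))$ to $\E D_t$, and non-central points
contribute $O(L^{d-1})$. By \eqref{Mlow} and the CLT, those with
$|n|\in I_1$ contribute $\gg\sqrt TL^{d-1}$.
\end{proof}

The explicit constants need a second lemma from the Appendix. Let
$\Delta=\{x\in(0,\infty)^{d-1}:\ \sum x^i<1\}$, a simplex of volume $1/(d-1)!$.

\begin{lemma}\label{lem:equi}
There is a set $\sE$ of density one, equal to $(0,\infty)$ if $d\le3$, such
that for all $\omega\in C_c(\R)$ and $\phi\in C_c(\Delta)$, as $t\to\infty$ in
$\sE$,
\[
\frac1{\sqrt t\log^{d-1}t}\sum_n\omega\Big(\frac{t-|n|}{\sqrt t}\Big)\,
\phi\Big(\frac{v(n)}{\log t}\Big)\to\int\omega\int\phi.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:expl}]
Let $T=t\in\sE$. For $\omega\in C_c(\R)$ and $\psi\in C_c^\infty(\R^{d-1})$, put
\[
f(x)=T^{-1/2}\sum_n\omega(y_t(|n|))\,\psi(v(n)-Lx).
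\]
Integrating \eqref{F1} and \eqref{F2} over a grid cell and using
\eqref{tauF}, we see that these functions are bounded and equicontinuous in
$L^2(\R^{d-1})$. Their supports lie in shrinking neighbourhoods of $\Delta$.
By the Kolmogorov--Riesz theorem and Lemma~\ref{lem:equi},
$f\to(\int\omega\int\psi)\one_\Delta$ in $L^2$.

Integrating $f$ shows that the measure with mass $(\sqrt TL^{d-1})^{-1}$ at
$y_t(|n|)$, for each $n$, tends vaguely to $1/(d-1)!$ times Lebesgue measure.
With the bounds at the end of the previous proof, this gives the formula for
$\E D_t$, since $\int\P\{\sigma\sN>|y|\}\,dy=\sigma\sqrt{2/\pi}$.

Integrating the product of two such functions $f$ shows that the measure
with mass $1/V$ at $(y_t(|n|),y_t(|n'|),v(n)-v(n'))$, for each pair $n,n'$,
also tends vaguely to $1/(d-1)!$ times Lebesgue measure. In \eqref{gauss} we
have $\rho(n,n')=\rho(v(n)-v(n'))+o(1)$, where
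\[
\rho(v)=\exp\Big(-\frac12\sum_{i=1}^d|v^i|\Big),\qquad v^d=-\sum_{i<d}v^i.
\]
Let $t\to\infty$ in \eqref{gauss}, and then $Y\to\infty$. The integral over
$y$ of $\one\{\sigma\sN<y\}-\one\{0<y\}$, weighted as in \eqref{Z}, equals
$-\sigma\sN$ for $N_t$ and $\sigma|\sN|$ for $D_t$. Therefore
\[
\frac{\Var N_t}V\to\frac{\sigma^2}{(d-1)!}\int\rho(v)\,dv,\qquad
\frac{\Var D_t}V\to\frac{\sigma^2}{(d-1)!}\int\Cov_{\rho(v)}(|\sN|,|\sN'|)\,dv.
\]
The constants $c_d$ and $b_d$ result from
\begin{gather*}
\int\rho(v)^r\,dv=\frac{r^{1-d}}{2\pi}\int_\R\frac{ds}{(1/4+s^2)^d}
=r^{1-d}\binom{2d-2}{d-1},\\
\Cov_\rho(|\sN|,|\sN'|)=\frac2\pi\big(\rho\arcsin\rho+\sqrt{1-\rho^2}-1\big)
=\frac2\pi\sum_{j\ge1}\binom{2j}j\frac{\rho^{2j}}{4^j(2j-1)^2}.
\end{gather*}

Finally let $d\le3$ and $Q(x)=x\mathcal P_d(\log x)$. By theorems of Voronoi
and Atkinson, $\sum_{\ell\le x}\tau(\ell)=Q(x)+O(1+x^\alpha)$ with some
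$\alpha\in(0,1/2)$, see \cite[Ch.~12]{Ti}. We have
$\E N_t=\E\sum_{\ell\le\tilde N}\tau(\ell)$, where
$\tilde N=\card\{i\ge1:\tilde S_i<t\}$ satisfies $\E\tilde N=t+O(1)$ and
$\E(\tilde N-t)^2=O(t)$, see \cite[Ch.~2]{Gut}. Since
$Q(x)-Q(t)-Q'(t)(x-t)\ll(x-t)^2t^{\alpha-1}$ for all $x\ge0$, we get
$\E N_t=Q(t)+O(t^\alpha)$.
\end{proof}

\section{Proofs for results in Section~\ref{sec:lil}}\label{sec:plil}

Assume \eqref{W}. Put $p=\log L$, $Y_T=\lceil(\log L)^{2/3}\rceil$ and
$Z_t^*=Z_{t,Y_T}$. The following reduction is the core of the paper.

\begin{lemma}\label{lem:main}
For each $\gamma>0$ there is a $J$ with the following property. For all large
$T$, there are $O_\gamma(\sqrt V)$-local variables $W_1,\dots,W_J$ and a
deterministic map $j:[T,2T]\to\{1,\dots,J\}$ such that
\[
\sup_t\big\|(Z_t^*)^\circ-W_{j(t)}\big\|_2\le\gamma\sqrt V,\qquad
\Big\|\one_{\Omega_T}\sup_t\big|(Z_t^*)^\circ-W_{j(t)}\big|\Big\|_p\le\gamma\sqrt{pV}.
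\]
Each $W_j$ depends only on the $\xi_m$ with $T/(2K^d)\le|m|\le4T$.
\end{lemma}

\begin{proof}
We shall choose a large integer $Y$, then a small $\eps$ with $1/\eps\in\NN$,
then a small $\eta$. The threshold for $T$ depends on all three.

\emph{Step 1: a macroscopic approximation.}
Put $\Lambda=\eps\ZZ^{d-1}$, $s(\ell)=\lfloor\eps^{-1}\log(\ell/T)\rfloor$
and $[y]=\eps\lfloor y/\eps\rfloor$. Take a smooth $\psi\ge0$, supported in
$\|x\|\le\eps$, with $\sum_{u\in\Lambda}\psi(x-u)=1$. For $u\in\Lambda$ and
$s\in\ZZ$, choose a central point $n_{u,s}$ with $\|v(n_{u,s})-u\|\le\eps$
and $s(|n_{u,s}|)=s$, and put $g(u,s,y)=G(n_{u,s},[y])$. If there is no such
point, put $g(u,s,y)=0$.

Partition $\Lambda$ into equal cubes of side about $\eta L$. For a function
$f$ on $\Lambda$, let $f^\flat(u)$ be its average over the cube containing
$u$. For central $n$ and $-Y\le y<Y$ define
\[
G_1(n,y)=\sum_u\psi(v(n)-u)\,g(u,s(|n|),y),\qquad
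G_2(n,y)=\sum_u\psi(v(n)-u)\,g^\flat(u,s(|n|),y).
\]
For other $y$ put $G_1=G_2=0$.

\emph{Step 2: the factorisations of one integer.}
Let $a\in\NN$ and $b\in\NN^d$ satisfy $T/2\le a|b|\le4T$, and let
$y\in[k,k+1)$ with $-Y_T\le k<Y_T$. Consider
\[
W(a,b,y)=\sum_{|n|=a}(G-G_2)(bn,y).
\]
We claim that this variable is $O_\eps(F(a))$-local and that
\begin{equation}\label{one}
\|W(a,b,y)\|_2\ll\gamma_kF(a),\qquad
\gamma_k=\begin{cases}\eps^{1/8}+C_\eps\eta^\kappa,&-Y\le k<Y,\\
|k|^{-3/2},&\text{otherwise.}\end{cases}
\end{equation}
Note that $v(bn)=v(b)+v(n)$. Put $f(u)=f_a(u-v(b))$ and $s=s(a|b|)$. For
$-Y\le y<Y$,
\[
\sum_{|n|=a}G_1(bn,y)=\sum_uf(u)g(u,s,y),\qquad
\sum_{|n|=a}G_2(bn,y)=\sum_uf^\flat(u)g(u,s,y).
\]
Averaging increases neither the maximum of $f$ nor its sum of squares, so
locality follows from \eqref{F1}. We shall also use the following consequence
of \eqref{F1}. If variables indexed by the $n$ with $|n|=a$ have covariances
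bounded in modulus by $\beta e^{-\|v(n)-v(n')\|/4}$, then their sum has
variance $O(\beta F(a)^2)$.

Let $-Y\le k<Y$. For central $n$, the variable $(G-G_1)(n,y)$ is a convex
combination of differences $G(n,y)-G(n',[y])$, where $n'$ is within
$2d\eps$ of $n$ in all logarithmic coordinates. By Lemma~\ref{lem:el}(c) its
variance is $O(\eps^{1/3})$. By Lemma~\ref{lem:cov}, the covariances of such
variables are
\[
\ll\min(\eps^{1/3},e^{-\|v(n)-v(n')\|})\le\eps^{1/4}e^{-\|v(n)-v(n')\|/4}.
\]
So $G-G_1$ contributes $O(\eps^{1/8}F(a))$ to \eqref{one}. By
Lemma~\ref{lem:cov} and \eqref{F2}, the contribution of $G_1-G_2$ has variance
\[
\ll_\eps\sum_u(f-f^\flat)(u)^2
\ll\max_{h\in\Lambda,\ \|h\|\le2\eta L}\sum_u(f(u+h)-f(u))^2
\ll_\eps\eta^{2\kappa}F(a)^2.
\]

For the other $k$, truncate the summands of $X_n$ at $\sqrt T$. The truncated
sum has bounded fourth moment. By \eqref{W}, the truncation changes $X_n$
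with probability at most $4T\,\P\{\xi>\sqrt T\}\ll L^{-1}\log L\ll Y_T^{-4}$.
Hence $\Var G(n,y)\ll k^{-4}$, and the covariances are
$O(|k|^{-3}e^{-\|v(n)-v(n')\|/4})$. This proves \eqref{one}.

\emph{Step 3: the supremum over shifts.}
Define the random arithmetic function
\[
\Phi_k(a)=\sup\bigg\{\Big|\sum_{|n|=a}(G^*-G_2)(bn,y)\Big|:\
b\in\NN^d,\ T/2\le a|b|\le4T,\ k\le y<k+1\bigg\},
\]
with $\sup\emptyset=0$. If $a,a'$ are coprime, a point with product $aa'$ is
uniquely of the form $n'n$ with $|n|=a$ and $|n'|=a'$. Absorbing $n'$ into
$b$ shows that every realisation of $\Phi_k$ is admissible. We claim that
\begin{equation}\label{Phi}
\|\one_{\Omega_T}\Phi_k(a)\|_p\ll\sqrt p\,(\gamma_k+C_\eps/\log L)\,F(a).
\end{equation}

Divide the pairs $(b,y)$ into classes in which $s(a|b|)$ and $[y]$ are
constant, while $y$ and each $\log b^i$ vary by at most $\delta$. At most
$L^C$ classes are needed, with $C$ depending only on $d$. Choose $(b_0,y_0)$
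in a class. For $|n|=a$, let $O_n$ be the indicator of the event
\[
|X_{b_0n}-y_0|\le\max_b|X_{bn}-X_{b_0n}|+2\delta,
\]
with the maximum taken over the class. By Lemma~\ref{lem:el}(c),
$\E O_n\ll\delta^{1/3}$. On $\Omega_T$, throughout the class,
\[
|\one\{U_{bn}<y\}-\one\{X_{b_0n}<y_0\}|\le O_n.
\]
In particular, the expectations of these two indicators differ by
$O(\delta^{1/3})$. Also $G_2(bn,y)$ varies by $O_\eps(\delta)$ over the
class. So, on $\Omega_T$, the part of the supremum coming from this class is
at most
\[
|W(a,b_0,y_0)|+\Big|\sum_{|n|=a}O_n^\circ\Big|+O(\delta^{1/3}\tau(a)).
\]
By \eqref{F1}, the sum $\sum O_n^\circ$ is $O(F(a))$-local. Its $L^2$ norm
and the last term are $\ll\delta^{1/6}\tau(a)\ll F(a)/L$, by \eqref{tauF}.
Lemma~\ref{lem:loc}(a) and \eqref{one} now give the bound \eqref{Phi} for a
single class. Taking the maximum over the classes costs a factor
$L^{C/p}=e^C$. This proves \eqref{Phi}.

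\emph{Step 4: all shells at once.}
Put $\hat Z_t=\sum_nw(|n|)G_2(n,y_t(|n|))$, summing over central $n$. Taking
$b=(1,\dots,1)$ in the definition of $\Phi_k$ and applying \eqref{NT} to each
realisation, we obtain
\[
|(Z_t^*)^\circ-\hat Z_t|\le\sum_{-Y_T\le k<Y_T}\sum_{\ell\in I_k}\Phi_k(\ell)
\ll\frac{\sqrt T}L\sum_{-Y_T\le k<Y_T}\sum_{a\le4T}\frac{\Phi_k(a)}a.
\]
The right-hand side does not depend on $t$. Minkowski's inequality,
\eqref{Phi} and Lemma~\ref{lem:F} give
\[
\Big\|\one_{\Omega_T}\sup_t|(Z_t^*)^\circ-\hat Z_t|\Big\|_p
\ll\sqrt{pV}\Big(Y^{-1/2}+Y\eps^{1/8}+YC_\eps\eta^\kappa+\frac{C_\eps Y_T}{\log L}\Big).
\]
The bracket is as small as we wish for suitable $Y,\eps,\eta$ and all large
$T$. By \eqref{one}, \eqref{tauF} and Lemma~\ref{lem:el}(b),
$\|(Z_t^*)^\circ-\hat Z_t\|_2$ obeys the same bound without the factor $\sqrt p$.

\emph{Step 5: finitely many variables.}
Fix $Y,\eps,\eta$; constants may now depend on them. There are only $O(1)$
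distinct averages $g^\flat(u,s,y)$ with $-Y\le y<Y$. Each is
$O(L^{-(d-1)/2})$-local. By Lemmas~\ref{lem:cov} and~\ref{lem:loc}(a), its
$L^2$ norm is $O(L^{-(d-1)/2})$ and its $L^p$ norm is
$O(\sqrt p\,L^{-(d-1)/2})$. By \eqref{M}, $\hat Z_t$ is a linear combination
of these averages with deterministic coefficients $O(\sqrt TL^{d-1})$. Round
the coefficients to multiples of $\gamma'\sqrt TL^{d-1}$, with a small fixed
$\gamma'$. This produces a bounded number of $O(\sqrt V)$-local variables
$W_j$, and adds only $O(\gamma'\sqrt V)$ and $O(\gamma'\sqrt{pV})$ to the two
errors. The last assertion follows from the definition of $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lil}]
Let $T$ run through the powers of $2$. Under \eqref{W}, the LIL for multiple
sums \cite[Th.~5]{Wi73}, \cite[Th.~10.9]{Kl} gives
\[
S_n-|n|=O\big(\sqrt{|n|\log\log|n|}\big)\quad\text{a.s.\ as }|n|\to\infty.
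\]
Since $Y_T/\sqrt{\log L}\to\infty$, almost surely $Z_t=Z_t^*$ for all large
$T$ and all $t\in[T,2T]$. In particular, $\P\{Z_t=Z_t^*\}\to1$ uniformly. By
Lemma~\ref{lem:tail},
\[
(\E Z_t-\E Z_t^*)^2\,\P\{Z_t=Z_t^*\}\le\Var(Z_t-Z_t^*)=o(V),
\]
so $\E Z_t-\E Z_t^*=o(\sqrt V)$.

Fix a small $\gamma>0$ and apply Lemma~\ref{lem:main}. By Markov's
inequality and Lemma~\ref{lem:el}(b), the supremum over $t$ in that lemma
exceeds $e^2\gamma\sqrt{pV}$ with probability $O(L^{-2})$. This is summable
over our $T$. Hence, almost surely for all large $T$,
\begin{equation}\label{red}
\sup_{T\le t\le2T}|Z_t^\circ-W_{j(t)}|\le8\gamma\sqrt{V\log L}.
\end{equation}
Also, by Theorem~\ref{th:clt},
$\|W_{j(t)}\|_2=(1+O(\gamma))\sqrt{\Var Z_t}\asymp\sqrt V$. So
Lemma~\ref{lem:loc}(b) applies to $\pm W_{j(t)}$.

The probability that $|W_{j(t)}|>(1+\gamma)\|W_{j(t)}\|_2\sqrt{2\log L}$ for
some $t\in[T,2T]$ is at most $2JL^{-(1+\gamma)^2+o(1)}$, which is again
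summable. Since $\log\log t\sim\log L$, the Borel--Cantelli lemma and
\eqref{red} give
\[
\limsup_{t\to\infty}\frac{|Z_t^\circ|}{\sqrt{2\Var Z_t\log\log t}}
\le1+O(\gamma)\quad\text{a.s.}
\]

For the converse take $T_i=2^{\lfloor i\log^2i\rfloor}$, and choose
$t_i\in[T_i,2T_i]$ in the prescribed set. The ratio $T_{i+1}/T_i$ grows
faster than any power of $i$, whereas $K=i^{O(1)}$. So for large $i$ the
variables $W^{(i)}=W_{j(t_i)}$, constructed for $T=T_i$, depend on disjoint
sets of summands and are independent. With $L_i=\log T_i\asymp i\log^2i$,
\[
\sum_i\P\big\{W^{(i)}>(1-\gamma)\|W^{(i)}\|_2\sqrt{2\log L_i}\big\}
=\sum_iL_i^{-(1-\gamma)^2+o(1)}=\infty.
\]
The second Borel--Cantelli lemma and \eqref{red} show that the upper limit in
the theorem is at least $1-O(\gamma)$. The same argument applies to
$-W^{(i)}$. Let $\gamma\to0$.
\end{proof}

\section{The one-dimensional case}\label{sec:one}

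For $d=1$ the statements about $N_t$ are classical, see \cite{Gut}, and
$c_1=1$ gives the familiar variance $\sigma^2\mu^{-3}t$. The Gaussian limit
and the strong law for $D_t$ have no such counterpart. In dimension one
$D_t=|N_t-t/\mu|+O(1)$, so $D_t/\sqrt t$ converges in distribution to the
modulus of a normal variable. For $d\ge2$, this modulus is averaged over a
growing number of directions, which is the source of
Corollary~\ref{cor:slln}.

\section{Appendix: lattice points in thin hyperbolic shells}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
For $\theta\in\R^{d-1}$ put $\theta^d=0$ and
$\tau(a,\theta)=\sum_{|n|=a}e^{i\langle\theta,v(n)\rangle}$. This is
multiplicative in $a$ and bounded in modulus by $\tau(a)$. Hence the function
$F$ defined by
\[
F(a)^2=\int|\tau(a,\theta)|^2(1+L\|\theta\|)^{2\kappa}(1+\|\theta\|)^{-2d}\,d\theta
\]
is admissible.

The Fourier transform of $f_a$ has modulus
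$|\tau(a,\theta)\hat\psi(\theta)|$. Sobolev's inequality on each grid cell
gives $\sum_uf(x+u)^2\ll_\eps\int|\hat f|^2(1+\|\theta\|)^{2d}d\theta$ for
smooth $f$. Taking $f=f_a$ proves the first bound in \eqref{F1}. Taking
$f=f_a(\cdot+h)-f_a$ proves \eqref{F2}, because
$|e^{i\langle\theta,h\rangle}-1|\ll(\|h\|\,\|\theta\|)^\kappa$. The second
bound in \eqref{F1} follows from Fourier inversion and the Cauchy--Schwarz
inequality, as $\|\theta\|^{-2\kappa}$ is locally integrable.

It remains to bound $\sum F(a)/a$. Put $r=r_j=2^j/L$. Let $F_j(a)^2$ be the
integral of $|\tau(a,\theta)|^2$ over $r/2<\|\theta\|\le r$ if $j\ge1$, and
over $\|\theta\|\le1/L$ if $j=0$. Since
$F\ll\sum_j2^{j\kappa}(1+r_j)^{-d}F_j$ and $\kappa<1/12$, it suffices to show
that
\begin{equation}\label{Fj}
\sum_{a\le4T}\frac{F_j(a)}a\ll L^{(d+1)/2}\,2^{-j/12}(1+r)^d.
\end{equation}
For $j=0$ this follows from $F_0(a)\ll L^{-(d-1)/2}\tau(a)$.

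Let $j\ge1$, $r'=\min(r,1)$ and $\beta=d-1/2$. Define a multiplicative
weight on powers of primes $q$ by $\lambda(q^\nu)=d$ if $\log q\le1/r'$, and
$\lambda(q^\nu)=\beta$ otherwise. By the Cauchy--Schwarz inequality, the
square of the left-hand side of \eqref{Fj} is
\[
\ll\sum_a\frac{\lambda(a)}{a^{1+1/L}}
\int\sum_a\frac{|\tau(a,\theta)|^2}{\lambda(a)a^{1+1/L}}\,d\theta
\ll\int\exp\bigg\{\sum_q\frac{\lambda(q)+|\tau(q,\theta)|^2/\lambda(q)}{q^{1+1/L}}\bigg\}d\theta,
\]
with integration over $r/2<\|\theta\|\le r$. Here the higher prime powers in
the Euler products contribute a bounded factor.

The primes with $\log q\le1/r'$ contribute at most $2d\log(1/r')+O(1)$ to the
exponent. For the others, write
$|\tau(q,\theta)|^2=d+2\sum_{i<k}\cos((\theta^i-\theta^k)\log q)$. Mertens'
estimates and the bound $|\zeta(1+1/L+iu)|\ll(1+|u|)^2/|u|$ give, for
$0<|u|\le2r$,
\[
\sum_{\log q>1/r'}\frac1{q^{1+1/L}}=\log(r'L)+O(1),\qquad
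\sum_{\log q>1/r'}\frac{\cos(u\log q)}{q^{1+1/L}}\le\log\frac{r(1+r)}{|u|}+O(1).
\]
After rescaling $\theta$, our bound becomes
\[
(r')^{-2d}(r'L)^{\beta+d/\beta}\,r^{d-1}(1+r)^{d(d-1)/\beta}
\int_{1/2<\|\theta\|\le1}\prod_{i<k}|\theta^i-\theta^k|^{-2/\beta}\,d\theta.
\]
Now $d+1-\beta-d/\beta=1/2-1/(2d-1)\in[1/6,1/2)$. So the factor before the
integral is $\ll L^{d+1}(rL)^{-1/6}(1+r)^{2d}$, as \eqref{Fj} requires.

To see that the integral is finite, note that $\theta^1,\dots,\theta^d$ split
into two non-empty groups at distance at least $1/(2d)$ from each other. A
group $A$ has size $s\le d-1$. By the inequality between the arithmetic and
geometric means,
\[
\prod_{i<k\in A}|\theta^i-\theta^k|^{-2/\beta}
\le\sum_{i\in A}\ \prod_{k\in A\setminus\{i\}}|\theta^i-\theta^k|^{-s/\beta}.
\]
In each term of the product of these bounds for the two groups, the
differences are linearly independent forms. Since $s/\beta<1$, each term is
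locally integrable.
\end{proof}

The last proof uses standard tools: Poisson summation as in the classical
divisor problem, and a comparison of short and long averages as in \cite{MR}.

\begin{proof}[Proof of Lemma~\ref{lem:equi}]
Let $T$ be a power of $2$ and $t\in[T,2T]$. Fix $\omega\in C_c^\infty(\R)$
and $\chi\in C_c^\infty(0,\infty)$ with $\sum_{j\in\ZZ}\chi(2^{-j}x)=1$. Let
$N$ be a vector of powers of $2$ with $|N|\asymp T$ and $\min N^i\ge T^c$,
for a fixed $c>0$. Put
\[
\Sigma_H(t)=\sum_n\frac H{|n|}\,\omega\Big(H\log\frac t{|n|}\Big)\prod_i\chi(n^i/N^i),
\]
and let $\mathcal I_H(t)$ be the corresponding integral. We show that
$\Sigma_{\sqrt T}-\mathcal I_{\sqrt T}\to0$ uniformly in $N$. The convergence
is uniform in $t$ if $d\le3$, and holds in mean square over $[T,2T]$ for any $d$.

This suffices. Indeed, multiply by $\phi(v(N)/L)$ and sum over the
$O(L^{d-1})$ relevant $N$. By \eqref{M}, replacing $\phi(v(N)/L)$ by
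$\phi(v(n)/L)$ costs $o(L^{d-1})$, and the integrals add up to
$L^{d-1}(\int\omega\int\phi+o(1))$. Moreover,
$\sqrt T\log(t/|n|)=\sqrt{T/t}\,(t-|n|)/\sqrt t+o(1)$ on the relevant range.
Chebyshev's inequality and a diagonal argument over countable dense families
of test functions then produce $\sE$.

By Poisson summation,
\[
\Sigma_H-\mathcal I_H=\sum_{m\in\ZZ^d\setminus\{0\}}\int\omega(z)\,\hat\nu_z(mN)\,dz,
\]
where $\nu_z$ is a smooth density, with uniformly bounded derivatives, on a
compact piece of the surface $|x|=te^{-z/H}/|N|$. Fix a small $\eta>0$.
Integration by parts shows that the terms with $\|mN\|>HT^\eta$ are negligible.

\emph{The case $d\le3$.} Take $H=\sqrt T$. The surface has non-vanishing
curvature. By stationary phase \cite[\S7.7]{Hor}, $\hat\nu_z(\theta)$ decays
rapidly outside a cone in which all $\theta^i$ have the same sign and
comparable size. Inside this cone it is $O(\|\theta\|^{-(d-1)/2})$. The cone
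contains $O(\Theta^d/T)$ points $mN$ of norm $\asymp\Theta$, and they
contribute $O(\Theta^{(d+1)/2}/T)$. This is enough if $d=2$, and also if
$d=3$ and $\Theta\le T^{1/2-\eta}$.

For $d=3$ and $T^{1/2-\eta}<\Theta\le T^{1/2+\eta}$, use the leading term
\[
\hat\nu_z(mN)=B_z(mN)\exp\big(\mp6\pi i\,(te^{-z/H}|m^1m^2m^3|)^{1/3}\big)+O(\Theta^{-2}),
\]
with $B_z$ smooth and homogeneous of degree $-1$. The errors add up to
$O(\Theta/T)$. The coordinate of $m$ corresponding to the smallest $N^i$ has
size $M$, with $\Theta T^{-1/3}\ll M\ll\Theta$. The exponent pair
$(1/14,11/14)$, see \cite{GrK}, bounds the exponential sum over this
coordinate by $O((\Theta/M)^{1/14}M^{11/14})=O(MT^{-1/100})$. After partial
summation, this range contributes $O(T^{2\eta-1/100})=o(1)$.

\emph{Arbitrary $d$.} Take $H_0=L^{d^2}$. For $H=H_0$ all terms with $m\ne0$
are negligible, and $\mathcal I_{H_0}-\mathcal I_{\sqrt T}\ll1/H_0$. So it
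remains to compare $\Sigma_{\sqrt T}$ with $\Sigma_{H_0}$. As a function of
$\log t$, $\Sigma_H$ has Fourier transform $A_1(u)A_2(u)\hat\omega(u/H)$.
Here $A_1(u)=\sum_k\chi(k/N^i)k^{-1-iu}$ corresponds to the smallest $N^i$,
and $A_2$ is the product of the other $d-1$ such sums.

The Kusmin--Landau and van der Corput estimates \cite{GrK} give
$A_1(u)\ll(1+|u|)^{-1}+T^{-c'}$ for $|u|\le T$, with some $c'>0$. Since
$\hat\omega$ is smooth and rapidly decreasing, for all $u$,
\[
A_1(u)\big(\hat\omega(u/\sqrt T)-\hat\omega(u/H_0)\big)\ll H_0^{-1}(1+|u|/\sqrt T)^{-1}.
\]
The Dirichlet polynomial $A_2$ has length $\gg\sqrt T$. By the mean value
theorem for such polynomials, the integral of $|A_2|^2$ over any interval of
length $\sqrt T$ is $O(L^{d^2})$. Plancherel's theorem now yields
\[
\int|\Sigma_{\sqrt T}(t)-\Sigma_{H_0}(t)|^2\,\frac{dt}t\ll H_0^{-2}L^{d^2}\to0.\qedhere
\]
\end{proof}

\end{document}
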